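\documentclass[onecolumn]{IEEEtran}
\usepackage{amsfonts,amsmath,amssymb,amsthm}
\usepackage[noadjust]{cite}
\theoremstyle{definition}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}
\newtheorem{construction}{Construction}
\newtheorem{example}{Example}
\newtheorem{remark}{Remark}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\DeclareMathOperator{\li}{li}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\begin{document}
\title{Cyclic MR Codes with Any Number of Global Parities:\\ Existence and Optimal Field Size}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Cai and Schwartz constructed cyclic maximally recoverable (MR) codes with $h=2$ global parities, and asked for such codes with $h\geq 3$. We construct cyclic MR codes for every $h$ and every locality $r$. One family, with $r=2$, has field size $n+1$, where $n$ is the length. For each fixed $h\geq2$ this is asymptotically optimal among all MR codes, and for infinitely many $n$ it is exactly optimal among cyclic ones. Another family, with $r=3$, has order-optimal field size $\Theta(n^{3/2})$. We also prove that for many parameters no cyclic MR code exists, over any field. When the local codes have rate at least $1/2$ and $h\geq\max\{r,3\}$, we settle the existence question: arbitrarily long cyclic MR codes exist if and only if every proper divisor of the repair-set size divides $r$. With one local parity this says that $r+1$ is prime, and then a field of size $O(n^{r})$ suffices for all $h$.
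\end{abstract}

\section{Introduction}

\IEEEPARstart{S}{torage} systems built from many thousands of disks lose some of them every day, and rely on erasure codes to keep their data available. An $[n,k]$ maximum distance separable (MDS) code tolerates as many losses as its redundancy allows, but rebuilding even one symbol takes $k$ reads. Locally repairable codes (LRCs)~\cite{GHSY} lower this cost to $r\ll k$ reads. In the version of~\cite{PKLK}, each symbol lies in a repair set of size $r+\delta-1$, within which any $\delta-1$ erasures can be corrected.

Several further properties are wanted of such a code. It should correct every erasure pattern that its $h$ global parities and its repair sets do not rule out. Codes that do so are called maximally recoverable (MR), or partial MDS~\cite{BHH,GHJY}. Its field should be small, since this determines the cost of arithmetic. Finally, a cyclic code has a short description and a simple encoder.

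Much is known about these properties separately. LRCs of optimal distance over fields of linear size were found in~\cite{TB}, and cyclic ones in~\cite{TBGC,CXHF}. For MR codes with $m$ repair sets, the best general constructions use linearized Reed--Solomon codes~\cite{MP}, and have field size
\begin{equation}\label{eq:best}
\bigl(O(\max\{m,r+\delta\})\bigr)^{\min\{h,r\}},
\end{equation}
see~\cite{MPK,CMST,GG}. Smaller fields are known in some ranges, for example when $h=2$~\cite{GGY}, or when $h\leq r$ and $r$ is constant~\cite{GHJY}. The lower bound of~\cite{GGY} shows that~\eqref{eq:best} can be order-optimal when the number of repair sets is comparable to their size. A recent survey is~\cite{BG}.

Cai and Schwartz~\cite{CS} sought all three properties at once. They constructed cyclic MR codes with $h=2$ and field size $n+1$, and showed that for $r=2$ this size is optimal unless $n$ or $n-1$ is a prime power. Their main open question was to find cyclic MR codes with $h\geq3$. We know of no later progress on it.

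In this paper we answer that question. The answer depends on the arithmetic of the repair-set size $a=r+\delta-1$, through the condition
\begin{equation}\label{eq:D}
\text{every divisor $d$ of $a$ with $d\leq r$ divides $r$.}
\end{equation}
In the first part of the paper we prove that if~\eqref{eq:D} fails, then a long cyclic MR code has fewer than $r$ global parities, however large the field. For example, with one local parity and odd $r\geq3$, the value $h=2$ reached in~\cite{CS} cannot be exceeded.

In the second part we give two constructions. The first is explicit and works for every $h$ over a single field. It produces codes with $r=2$ and asymptotically optimal field size, and codes with $r=3$ and order-optimal field size. In both families $\delta=\Theta(\sqrt n)$. Whenever $a$ is a prime congruent to $1$ modulo $r$, it also produces codes with constant $r$ and $\delta$ over fields of size $O(n^r)$. The second construction shows that~\eqref{eq:D} is sufficient if the local rate $r/a$ is at least $1/2$, or $a$ is a prime power, or $r\leq3$. For fixed $h\geq3$ it uses fields of size $O(n^h)$.

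Section~\ref{sec:pre} fixes notation and states the results we quote. Section~\ref{sec:bounds} contains the bounds, and Section~\ref{sec:cons} contains the constructions and the classification. Section~\ref{sec:conc} lists what remains open.

\section{Preliminaries}\label{sec:pre}

We write $[n]=\{0,1,\dots,n-1\}$. All codes are linear, their coordinates are indexed by $\Z_n$, and $\cC|_S$ is the projection of $\cC$ onto $S\subseteq\Z_n$. A code is cyclic if it is invariant under the shift $\sigma$. We do not assume that its length is coprime to the characteristic. Throughout,
\[
r,\delta\geq2,\qquad a=r+\delta-1,\qquad n=ma,\qquad k=mr-h,\qquad r<k\leq mr .
\]
The omitted range $k\leq r$ consists of MDS codes.

\subsection{Maximally Recoverable Codes}

\begin{definition}
Let $S_0,\dots,S_{m-1}$ be a partition of $\Z_n$ into \emph{repair sets} of size $a$. A set of coordinates is \emph{admissible} if it has at most $r$ elements in each repair set. An $[n,k]_q$ code $\cC$ is an \emph{$(n,r,h,\delta,q)$-MR code} if every $\cC|_{S_i}$ has minimum distance at least $\delta$, and every admissible set of size $k$ is an information set.
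\end{definition}

The last requirement says that deleting any $\delta-1$ coordinates from each repair set leaves an MDS code, so this is the definition used in~\cite{CS}. The projection of an MR code onto an admissible set $I$ is surjective if $|I|\leq k$, and injective if $|I|\geq k$.

Each local code $\cL_i=\cC|_{S_i}$ is an $[a,r,\delta]$ MDS code. We pad its words with zeros to length $n$, and put $\cD=\bigoplus_i\cL_i$. Then $\cD/\cC$ has dimension $h$. A \emph{flat} of $\cL_i$ is the subspace of words that vanish on a given set $Z\subseteq S_i$ with $|Z|\leq r$. Its dimension is $r-|Z|$.

\begin{lemma}\label{lem:flats}
Let $\cC$ be an MR code, and let $U_i\subseteq\cL_i$, $i\in[m]$, be flats whose dimensions sum to at most $h$. Then the map $\bigoplus_iU_i\to\cD/\cC$ is injective.
\end{lemma}
\begin{IEEEproof}
A word in the kernel is a codeword vanishing on an admissible set of size at least $mr-h=k$.
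\end{IEEEproof}

The next fact was proved in~\cite{CS} for cyclic LRCs of optimal distance, under a condition on $k$. For MR codes it is immediate.

\begin{lemma}\label{lem:cosets}
The repair sets of a cyclic MR code are the cosets $G_i=i+m\Z_n$, $i\in[m]$.
\end{lemma}
\begin{IEEEproof}
Since $k>r$, a set of $r+1$ coordinates is linearly dependent exactly when it lies in a repair set. The partition is therefore determined by the code, and so it is shift-invariant. A shift-invariant partition of $\Z_n$ consists of the cosets of a subgroup.
\end{IEEEproof}

\subsection{Three Known Results}

\begin{lemma}[{\cite[Section 3]{GGY}}]\label{lem:ggy}
Let $X_1,\dots,X_g$ be disjoint sets of $t$ points each in the projective space of dimension $D$ over $\F_q$, where $g\geq D+1$. If $q<(g/D-1)t-4$, then some hyperplane meets $D+1$ of the sets.
\end{lemma}

Let $\zeta$ be a primitive complex $a$th root of unity. A set $Y\subseteq\Z_a$ has \emph{full spark} if $\det(\zeta^{ys})_{y\in Y,s\in E}\neq0$ for all $E\subseteq\Z_a$ with $|E|=|Y|$. By the Vandermonde determinant, an arithmetic progression whose difference is coprime to $a$ has full spark. We call $Y$ \emph{balanced} if, for every $d\mid a$, the numbers of elements of $Y$ in the $d$ residue classes modulo $d$ differ by at most one.

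\begin{lemma}[{\cite[Theorem 9]{ACM}}]\label{lem:spark}
If $a$ is a prime power, then $Y\subseteq\Z_a$ has full spark if and only if it is balanced. In particular, if $a$ is prime then every subset has full spark (Chebotar\"ev's theorem).
\end{lemma}

\begin{lemma}[{Bombieri--Vinogradov, see~\cite[Chapter 17]{IK}}]\label{lem:bv}
Let $\pi(x;n)$ count the primes $q\leq x$ with $q\equiv1\pmod n$, and let $\varphi$ be Euler's function. Then
\[
\sum_{n\leq x^{2/5}}\left|\pi(x;n)-\frac{\li(x)}{\varphi(n)}\right|=O\!\left(\frac{x}{\log^3x}\right).
\]
\end{lemma}

\section{Bounds on Cyclic MR Codes}\label{sec:bounds}

We first bound the number of global parities of a cyclic MR code. We then give the field-size bounds against which our codes will be measured.

\subsection{A New Bound on the Number of Global Parities}

MR codes exist for all parameters once the field is large. The next theorem shows that cyclic MR codes do not. Its proof compares two ways of projecting the code, onto whole repair sets and onto orbits of a small subgroup of shifts. A related use of subgroups gives the necessary condition for full spark in~\cite{ACM}.

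\begin{theorem}\label{th:nonexist}
Let $d\mid a$, and suppose that $r=ud+v$ with $u\geq1$ and $0<v<d$. If a cyclic $(n,r,h,\delta,q)$-MR code has dimension $k\geq2r^2$, then
\[
h\leq d+v-1 .
\]
In particular, if~\eqref{eq:D} fails and $k\geq 2r^2$, then $h<r$.
\end{theorem}
\begin{IEEEproof}
Extend scalars to the algebraic closure $\F$ of $\F_q$. This preserves information sets. Let $\tau=\sigma^{n/d}$. Its orbits on $\Z_n$ have size $d$, and by Lemma~\ref{lem:cosets} every repair set is a union of orbits. Projection onto a union of orbits commutes with $\tau$.

For a root $\lambda$ of $x^d-1$, let $P_\lambda(x)=(x^d-1)/(x-\lambda)$. For a space $W$ on which $\tau$ acts with $\tau^d=1$, define
\[
\kappa_\lambda(W)=\dim P_\lambda(\tau)W .
\]
This quantity is additive over direct sums, and it does not increase on passing to an invariant subspace or to a quotient. If $O$ is a single orbit, then $\F^O\cong\F[x]/(x^d-1)$, so $\kappa_\lambda(\F^O)=1$.

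All roots of $x^d-1$ have the same multiplicity $\mu$, and there are $d/\mu$ of them. The number $\kappa_\lambda(W)$ counts the Jordan blocks of $\tau$ with eigenvalue $\lambda$ and size $\mu$. Hence $\mu\sum_\lambda\kappa_\lambda(\cL_0)\leq r$, and some $\lambda$ has $\kappa_\lambda(\cL_0)\leq\lfloor r/d\rfloor=u$. Fix this $\lambda$ and write $\kappa=\kappa_\lambda$. Since $\sigma$ commutes with $\tau$ and permutes the local codes transitively, $\kappa(\cL_i)\leq u$ for all $i$.

Choose $\min\{mu,\lfloor k/d\rfloor\}$ orbits, at most $u$ in each repair set. Their union is admissible and has size at most $k$, so the projection onto it is surjective. Therefore
\begin{equation}\label{eq:low}
\kappa(\cC)\geq\min\{mu,\lfloor k/d\rfloor\}.
\end{equation}
The projection onto $\lceil k/r\rceil$ repair sets is injective, so $\kappa(\cC)\leq u\lceil k/r\rceil$. Moreover,
\[
\left\lfloor\frac kd\right\rfloor-u\left\lceil\frac kr\right\rceil>\frac{kv}{dr}-u-1\geq\frac{2r}{d}-u-1>u-1\geq0 .
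\]
Thus $\kappa(\cC)<\lfloor k/d\rfloor$, and~\eqref{eq:low} gives $\kappa(\cC)\geq mu$.

Now suppose that $h\geq d+v$. Take $m-1$ repair sets together with $u-1$ orbits from the remaining one. This union contains an admissible set of size $(m-1)r+(u-1)d=mr-d-v\geq k$, so the projection onto it is injective. Then $\kappa(\cC)\leq(m-1)u+u-1<mu$, a contradiction.

The last assertion follows from $d+v\leq r$.
\end{IEEEproof}

\begin{example}
For $\delta=2$ and odd $r\geq3$, take $d=2$ and $v=1$. Every cyclic MR code of dimension at least $2r^2$ then has $h\leq2$.
\end{example}

\subsection{Bounds on the Field Size}

The following bound holds for all MR codes. It follows from Lemma~\ref{lem:ggy} after reducing to $r$ global parities, and for $r=2$ and even $k$ it is the bound of~\cite{CS}. We include a proof because we need a form that is uniform in $h$.

\begin{lemma}\label{lem:field}
Let $\cC$ be an $(n,r,h,\delta,q)$-MR code with $h\geq r$, and let $m'=\lfloor k/r\rfloor+1=m+1-\lceil h/r\rceil$. Then
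\[
q\geq\left(\frac{m'}{r-1}-1\right)\binom a{r-1}-4 .
\]
If $r=2$, then $q\geq m'a-1$.
\end{lemma}
\begin{IEEEproof}
Since $0\leq h-r\leq r(m-m')$, we can choose flats of total dimension $h-r$ in the last $m-m'$ local codes. Let $W$ be the quotient of $\cD/\cC$ by their image. By Lemma~\ref{lem:flats}, $\dim W=r$. Also, if we choose a flat in each of the first $m'$ local codes, with total dimension at most $r$, then their sum maps injectively to $W$.

A nonzero word of $\cL_i$ has at most $r-1$ zeros in $S_i$, so $\cL_i$ has $\binom a{r-1}$ distinct one-dimensional flats. For $i\in[m']$ the whole of $\cL_i$ injects into $W$, so these flats give a set $X_i$ of $\binom a{r-1}$ projective points. Any $r$ or fewer points from distinct sets $X_i$ are independent. Hence the sets are disjoint, and no hyperplane meets $r$ of them. The first bound is trivial if $m'<r$, and otherwise follows from Lemma~\ref{lem:ggy}. If $r=2$, we have $m'a$ distinct points on a projective line.
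\end{IEEEproof}

For cyclic codes the loss that depends on $h$ can be removed at suitable lengths. The proof is in the appendix.

\begin{theorem}\label{th:exact}
Let $h\geq2$, and let $Q=2^b$ with $b\equiv3\pmod4$ and $Q-1>h^{h!+2}$. Every cyclic $(Q^2-1,2,h,Q,q)$-MR code has $q\geq Q^2$.
\end{theorem}

\section{Cyclic Maximally Recoverable Codes}\label{sec:cons}

This section has two parts. The first gives a construction whose field does not depend on $h$, and compares it with the bounds above. The second gives a construction for fixed $h$ that covers more pairs $(r,\delta)$, and combines it with Theorem~\ref{th:nonexist}.

\subsection{A Construction for Every Number of Global Parities}

\begin{construction}\label{con:one}
Let $Q$ be a prime power, $q=Q^r$, and $e_j=(Q^j-1)/(Q-1)$. Suppose that
\begin{equation}\label{eq:div}
a\mid e_r,\qquad m\mid Q-1,\qquad\gcd(m,e_r/a)=1 .
\end{equation}
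Then $n=ma$ divides $q-1$. Let $\alpha\in\F_q$ have order $n$, and define
\[
\cC=\Bigl\{\Bigl(\sum_{j\in[k]}f_j\alpha^{ie_j}\Bigr)_{i\in\Z_n}~:~f_0,\dots,f_{k-1}\in\F_q\Bigr\}.
\]
Let $\beta=\alpha^m$, and let $\cL$ be the code of length $a$ spanned by the words $(\beta^{se_j})_{s\in\Z_a}$, $j\in[r]$.
\end{construction}

The codewords are evaluations of skew polynomials~\cite{LL,BU}. When $\cL$ is MDS, the code is, up to scaling of coordinates, an instance of the construction of Mart\'{\i}nez-Pe\~nas and Kschischang~\cite{MPK}. What is new is the choice of evaluation points and local codes, which together form a single multiplicative group. This makes the code cyclic in the ordinary sense, whereas the symmetry studied in~\cite{MPcsc} involves a field automorphism. We give a direct proof.

\begin{theorem}\label{th:one}
If $\cL$ is an $[a,r]$ MDS code, then for every $r<k\leq mr$ the code $\cC$ of Construction~\ref{con:one} is a cyclic $(n,r,mr-k,\delta,Q^r)$-MR code.
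\end{theorem}
\begin{IEEEproof}
The code is spanned by eigenvectors of $\sigma$, so it is cyclic. On $G_i$ we have $\alpha^{(i+sm)e_j}=\alpha^{ie_j}\beta^{se_j}$, and $e_{j+r}=e_j+Q^je_r\equiv e_j\pmod a$. Hence $\cC|_{G_i}=\cL$, which has distance $\delta$.

Choose $\xi$ in the algebraic closure with $\xi^{Q-1}=\alpha$. Then
\begin{equation}\label{eq:xi}
(\xi^i)^{Q^j}=\alpha^{ie_j}\xi^i\qquad(i\in[n],\ j\geq0).
\end{equation}
Let $I\subseteq[n]$ be admissible. We claim that the elements $\xi^i$, $i\in I$, are linearly independent over $\F_Q$.

By~\eqref{eq:div}, $\gamma=\alpha^{e_r}$ has order exactly $m$ and lies in $\F_Q$. By~\eqref{eq:xi}, $\xi^i$ is an eigenvector of the $\F_Q$-linear map $z\mapsto z^q$ with eigenvalue $\gamma^i$. Distinct repair sets thus give distinct eigenvalues. So a relation $\sum_{i\in I}\lambda_i\xi^i=0$ over $\F_Q$ splits into one relation for each repair set $G_t$. Raising that relation to the power $Q^j$ gives
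\[
\sum_{i\in I\cap G_t}(\lambda_i\xi^i)\,\alpha^{ie_j}=0\qquad(j\in[r]).
\]
This is a dependency among at most $r$ columns of a generator matrix of $\cL$. All the $\lambda_i$ are therefore zero, which proves the claim.

Now let $|I|=k$, and suppose the codeword given by $f_0,\dots,f_{k-1}$ vanishes on $I$. By~\eqref{eq:xi}, the polynomial $F(z)=\sum_{j\in[k]}f_jz^{Q^j}$ vanishes at $\xi^i$ for all $i\in I$. It is $\F_Q$-linear, so it has at least $Q^k$ roots. Its degree is at most $Q^{k-1}$, so all the $f_j$ are zero. Thus $\dim\cC=k$ and $I$ is an information set.
\end{IEEEproof}

It remains to find parameters for which $\cL$ is MDS. The second case below corresponds to the cyclic plane arcs of~\cite{FHT,BS}.

\begin{lemma}\label{lem:local}
In each of the following cases $a\mid e_r$, and $\cL$ is an $[a,r]$ MDS code.
\begin{enumerate}
\item $r=2$ and $a\mid Q+1$.
\item $r=3$, $Q=w^2$ with $w\geq3$, and $a=w^2-w+1$.
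\item $a$ is prime, $Q$ has order $r$ modulo $a$, and either $r=a-1$ or the characteristic is sufficiently large in terms of $a$.
\end{enumerate}
\end{lemma}
\begin{IEEEproof}
1) We have $e_2=Q+1$, and the exponents $e_0=0$, $e_1=1$ give a Reed--Solomon code.

2) We have $e_3=a(w^2+w+1)$ and $e_2=w^2+1\equiv w\pmod a$. We must show that a nonzero combination of $1,x,x^w$ vanishes at no more than two $a$th roots of unity. This is clear if $x^w$ does not occur. Otherwise each such root satisfies $x^w=bx+c$, for fixed $b,c\in\F_q$. Then $x^{w^2}=b^w(bx+c)+c^w$, and the identity $x^{w^2+1}=x^w$ becomes
\[
b^{w+1}x^2+(b^wc+c^w-b)x-c=0 .
\]
This has at most two solutions unless $b=c=0$, and in that case there are no roots.

3) Since $Q-1$ is invertible modulo $a$, we have $a\mid e_r$, and $e_0,\dots,e_{r-1}$ are distinct modulo $a$. If $r=a-1$, they are consecutive residues in some order, and the Vandermonde determinant applies. In general, by Lemma~\ref{lem:spark} the minors of the complex Fourier matrix of order $a$ are nonzero algebraic integers. They remain nonzero in every characteristic that divides none of their norms.
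\end{IEEEproof}

\begin{corollary}\label{cor:two}
Let $Q\geq3$ be a prime power and $n=Q^2-1$. For every $0\leq h<2(Q-2)$ there is a cyclic $(n,2,h,Q,n+1)$-MR code. If $2\leq h=o(\sqrt n)$, then every MR code with the same $n,r,h,\delta$ has field size at least $(1-o(1))n$. For $Q$ as in Theorem~\ref{th:exact}, the smallest field size of a cyclic MR code with these parameters is exactly $n+1$.
\end{corollary}
\begin{IEEEproof}
Take $a=Q+1$ and $m=Q-1$, so that~\eqref{eq:div} holds. Theorem~\ref{th:one} and Lemma~\ref{lem:local} give the code. The lower bounds are Lemma~\ref{lem:field} and Theorem~\ref{th:exact}.
\end{IEEEproof}

\begin{remark}
Here $e_{2i}\equiv i(Q+1)$ and $e_{2i+1}\equiv1+i(Q+1)\pmod n$. So these are the Tamo--Barg codes~\cite{TB} on $\F_{Q^2}^*$ with $r=2$ and good polynomial $x^{Q+1}$. They were known to have optimal distance, and Corollary~\ref{cor:two} shows that they are MR.
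\end{remark}

\begin{corollary}\label{cor:three}
Let $w\geq3$ be a prime power with $w\not\equiv1\pmod3$, and let $n=(w^2-1)(w^2-w+1)$. For every $0\leq h<3(w^2-2)$ there is a cyclic $(n,3,h,w^2-w-1,w^6)$-MR code. Its field size is $(1+o(1))n^{3/2}$. If $3\leq h=o(\sqrt n)$, then every MR code with the same $n,r,h,\delta$ has field size at least $(\frac14-o(1))n^{3/2}$.
\end{corollary}
\begin{IEEEproof}
Take $Q=w^2$, $a=w^2-w+1$ and $m=w^2-1$. Then $\gcd(m,w^2+w+1)=\gcd(w-1,3)=1$, so~\eqref{eq:div} holds. Apply Theorem~\ref{th:one} and Lemmas~\ref{lem:local} and~\ref{lem:field}.
\end{IEEEproof}

By Lemma~\ref{lem:field}, both families remain order-optimal throughout the range $r\leq h\leq(1-\varepsilon)mr$, for any fixed $\varepsilon>0$. We now turn to constant $\delta$.

\begin{corollary}\label{cor:prime}
Suppose that $a=r+\delta-1$ is a prime with $a\equiv1\pmod r$. For infinitely many $m$, there are cyclic $(ma,r,h,\delta,(2m+1)^r)$-MR codes for all $0\leq h<(m-1)r$.
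\end{corollary}
\begin{IEEEproof}
By Dirichlet's theorem, infinitely many primes $Q\equiv-1\pmod{4r}$ have order $r$ modulo $a$. Take a large one, and let $m=(Q-1)/2$. Then $m\equiv-1\pmod r$ and $e_r\equiv r\pmod m$, so $\gcd(m,e_r)=1$. Apply Theorem~\ref{th:one} and Lemma~\ref{lem:local}.
\end{IEEEproof}

Every $r$ occurs in Corollary~\ref{cor:prime}, with infinitely many values of $\delta$. For $h\geq r$ the field size has the order of~\eqref{eq:best}.

\begin{example}
With $Q=16$, Corollary~\ref{cor:two} gives cyclic MR codes of length $255$ over $\F_{256}$, with $15$ repair sets of size $17$, in every dimension from $3$ to $30$. With $Q=32$, $r=4$, $a=5$ and $m=31$, Construction~\ref{con:one} gives cyclic MR codes of length $155$ over $\F_{2^{20}}$, with one local parity per repair set, in every dimension from $5$ to $124$.
\end{example}

\subsection{A Construction That Meets the Bound on the Global Parities}

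We now choose the roots of the code directly. We first prove maximal recoverability over the complex numbers, and then reduce modulo a suitable prime.

\begin{definition}
Let $L\subseteq\Z_a$ with $|L|=\delta-1$. A sequence $l_0,\dots,l_{h-1}$ in $\Z_a$ is \emph{good for $L$} if, for every set $J\subseteq[h]$ of at most $r$ consecutive integers, including $J=\emptyset$, the set $L\cup\{l_j:j\in J\}$ has $\delta-1+|J|$ elements and has full spark.
\end{definition}

\begin{construction}\label{con:two}
Let $l_0,\dots,l_{h-1}$ be good for $L$, and let $m$ be a prime not dividing $a$. Identify $\Z_n$ with $\Z_m\times\Z_a$ by the Chinese remainder theorem. Over a field containing roots of unity $\eta$ and $\zeta$ of orders $m$ and $a$, let $\cC$ consist of the words $(c_{i,s})$ that satisfy
\begin{align}
\sum_{s}\zeta^{ls}c_{i,s}&=0&&(i\in\Z_m,\ l\in L),\label{eq:loc}\\
\sum_{i,s}\eta^{ji}\zeta^{l_js}c_{i,s}&=0&&(j\in[h]).\label{eq:glob}
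\end{align}
\end{construction}

The shift $(i,s)\mapsto(i+1,s+1)$ permutes these checks up to scalars, so $\cC$ is cyclic. The proof below uses two standard devices: rectification by Dirichlet's box principle (see~\cite{BLR}), and isolating the term of highest degree in a determinant (as in~\cite{GR}).

\begin{theorem}\label{th:two}
Fix $r,\delta$ and $h\geq1$, and suppose that a good sequence of length $h$ exists. For every sufficiently large prime $m$, Construction~\ref{con:two} gives a cyclic $(ma,r,h,\delta,q)$-MR code for some prime $q$. If $h\geq3$, one can take $q=O(m^h)$ for all $m$ in a set of primes of relative density one.
\end{theorem}
\begin{IEEEproof}
\emph{The determinants.} We need the maximal minors of $(\zeta^{ls})_{l\in L,s\in\Z_a}$ to be nonzero, so that~\eqref{eq:loc} defines local MDS codes. The complement of an admissible $k$-set has at least $\delta-1$ elements in each repair set. A codeword supported on this complement vanishes on every repair set where there are exactly $\delta-1$. The rest of the complement has the form $\bigcup_{\nu=1}^t\{i_\nu\}\times E_\nu$, where the $i_\nu\in\Z_m$ are distinct and
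\[
|E_\nu|=\delta-1+h_\nu,\qquad 1\leq h_\nu\leq r,\qquad\sum_\nu h_\nu=h .
\]
On these columns, the local checks of the $t$ repair sets and the $h$ global checks form a square matrix. If all these matrices are nonsingular, then the projection onto every admissible $k$-set is injective. Counting checks gives $\dim\cC\geq k$, so $\cC$ is then MR.

Expand the determinant along the $t$ blocks of columns. In a nonzero term, block $\nu$ uses its own $\delta-1$ local rows and a set $J_\nu$ of $h_\nu$ global rows. The determinant is therefore $\Delta(\eta^{i_1},\dots,\eta^{i_t})$, where
\begin{equation}\label{eq:Delta}
\Delta(z_1,\dots,z_t)=\sum_{(J_1,\dots,J_t)}\pm\prod_{\nu=1}^t A_\nu(J_\nu)\,z_\nu^{\sum_{j\in J_\nu}j}.
\end{equation}
The sum is over ordered partitions of $[h]$ with $|J_\nu|=h_\nu$. The coefficient $A_\nu(J)$ is the determinant of $(\zeta^{ys})$, where $s$ runs over $E_\nu$ and $y$ runs over $L$ and the $l_j$, $j\in J$.

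\emph{Nonvanishing over $\mathbb{C}$.} The local minors are nonzero because $L$ has full spark. Let $m>\max\{a,(2h^2)^h\}$. Divide $[0,m)^t$ into $(2h^2)^t<m$ equal half-open cubes. Two of the $m$ vectors $(gi_\nu\bmod m)_\nu$, $g\in\Z_m$, lie in the same cube. Subtracting them, we get $g\neq0$ and integers $b_\nu\equiv gi_\nu\pmod m$ with $|b_\nu|<m/(2h^2)$. The $b_\nu$ are distinct.

Consider the Laurent polynomial $F(x)=\Delta(x^{b_1},\dots,x^{b_t})$ over $\mathbb{Q}(\zeta)$. A partition in~\eqref{eq:Delta} contributes the exponent $\sum_\nu b_\nu\sum_{j\in J_\nu}j$. If $j\in J_\nu$ and $j'\in J_{\nu'}$ satisfy $j<j'$ and $b_\nu>b_{\nu'}$, then exchanging $j$ and $j'$ strictly increases this exponent. So exactly one partition attains the maximum, namely the one whose parts are intervals arranged in increasing order of $b_\nu$. Its coefficient is nonzero because the sequence is good. Thus $F\neq0$.

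All exponents of $F$ lie in $(-m/4,m/4)$, while a primitive $m$th root of unity has degree $m-1$ over $\mathbb{Q}(\zeta)$. So $F$ vanishes at no such root. Taking the root $\eta'$ with $(\eta')^g=\eta$ gives
\[
\Delta(\eta^{i_1},\dots,\eta^{i_t})=F(\eta')\neq0 .
\]

\emph{Reduction modulo a prime.} Translating all the $i_\nu$ by the same amount multiplies the determinant by a power of $\eta$. We may therefore take $i_1=0$. Together with the local minors, this leaves a list of $O(m^{h-1})$ nonzero elements of $\Z[\eta,\zeta]$, the ring of integers of the $n$th cyclotomic field. A prime $q\equiv1\pmod n$ splits in this ring into $\varphi(n)$ prime ideals with residue field $\F_q$, in which $\eta$ and $\zeta$ keep their orders. If one of these ideals contains no element of the list, then reducing~\eqref{eq:loc} and~\eqref{eq:glob} modulo it gives a cyclic MR code over $\F_q$. This holds for all large primes $q\equiv1\pmod n$, which proves the first assertion.

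Now let $h\geq3$, $M<m\leq2M$ and $X=cM^h$, where $c\geq2$ is a constant and $M$ is large. Each element of the list is a determinant of order at most $h\delta$ whose entries are zero or roots of unity. Its norm is thus at most $((h\delta)!)^n$ in absolute value, so it lies in $O(M/\log X)$ prime ideals of norm greater than $X/2$. In total, the list excludes at most $c_1M^h/\log X$ such ideals, where $c_1$ depends only on $r,\delta,h$.

Since $h\geq3$, we have $n\leq2aM\leq(X/2)^{2/5}$. By Lemma~\ref{lem:bv}, all but $O(M/\log^2M)$ values of $m$ satisfy
\[
\bigl|\varphi(n)\pi(x;n)-\li(x)\bigr|\leq\frac{X}{8\log X}\qquad\text{for }x\in\{X/2,X\}.
\]
We also have $\li(X)-\li(X/2)\geq X/(2\log X)$. For these $m$, at least $X/(4\log X)$ prime ideals therefore lie above primes $q\equiv1\pmod n$ in $(X/2,X]$. If $c>4c_1$, one of them is not excluded. The exceptional $m$ are a vanishing fraction of the primes in $(M,2M]$.
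\end{IEEEproof}

\begin{lemma}\label{lem:good}
Good sequences exist in the following cases.
\begin{enumerate}
\item For every $h$, if~\eqref{eq:D} holds and either $a$ is a prime power or $r\leq3$.
\item For $h\leq2p-2$, if $\delta=2$, $a$ is composite with least prime factor $p$, and either $a$ is a power of $p$ or $p\leq3$.
\end{enumerate}
\end{lemma}
\begin{IEEEproof}
1) Let $L=\{r,\dots,a-1\}$ and $l_j=j\bmod r$. Each set to be checked has the right size. Its complement $T$ is a cyclic interval of $[r]$, that is, a set of consecutive integers reduced modulo $r$.

Let $d\mid a$. If $d\leq r$, then $d\mid r$ by~\eqref{eq:D}, so modulo $d$ the elements of $T$ are distributed like consecutive integers. If $d>r$, they are distinct modulo $d$. Hence $T$ is balanced, and so is its complement. When $a$ is a prime power, Lemma~\ref{lem:spark} applies.

When $r\leq3$, the complement of $T$ is an interval of $\Z_a$, except if $r=3$ and $T=\{0,2\}$. In that case $a$ is odd by~\eqref{eq:D}, and the complement is the progression $4,6,\dots,2(a-1)$ modulo $a$.

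2) Let $L=\{0\}$, and take the first $h$ terms of
\[
-(p-1),\dots,-2,-1,1,2,\dots,p-1 .
\]
If $p\leq3$, each set to be checked is an interval, except for $\{0,2\}$ and $\{0,-2\}$ when $p=3$. These two have full spark because $a$ is then odd.

Suppose that $a$ is a power of $p$. Modulo $p$, the sequence runs twice through $1,\dots,p-1$. In any run of consecutive terms, the nonzero classes therefore all occur at most once, or all occur once or twice. The zero class occurs once, in $L$. Modulo higher powers of $p$ all the elements are distinct. So each set is balanced, and Lemma~\ref{lem:spark} applies.
\end{IEEEproof}

Combining the bound with the constructions gives our classification.

\begin{theorem}\label{th:class}
Fix $r,\delta$ and $h\geq\max\{r,3\}$. Suppose that $r\geq a/2$, or that $a$ is a prime power, or that $r\leq3$. The following are equivalent.
\begin{enumerate}
\item There are cyclic $(n,r,h,\delta,q)$-MR codes with arbitrarily large $n$.
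\item There are such codes with arbitrarily large $n$ and $q=O(n^h)$.
\item Every divisor $d\leq r$ of $a=r+\delta-1$ divides $r$.
\end{enumerate}
When $r\geq a/2$, these conditions hold exactly when $a$ is a power of a prime $p$ and $a/p$ divides $r$.
\end{theorem}
\begin{IEEEproof}
Suppose that $r\geq a/2$. Then 3) says that every proper divisor of $a$ divides $r$. If $a$ had two distinct prime factors, its proper divisors would have least common multiple $a>r$. This proves the last assertion.

Clearly 2) implies 1), and 1) implies 3) by Theorem~\ref{th:nonexist}. If 3) holds, then by the previous paragraph either $a$ is a prime power or $r\leq3$. Lemma~\ref{lem:good} and Theorem~\ref{th:two} then give 2).
\end{IEEEproof}

For a single local parity we can say more.

\begin{corollary}\label{cor:single}
Let $\delta=2$, and fix $r\geq2$ and $h\geq3$.
\begin{enumerate}
\item If $r+1$ is prime, there are arbitrarily long cyclic MR codes with $q=O(n^{\min\{h,r\}})$.
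\item If $r+1$ is composite with least prime factor $p$, arbitrarily long cyclic MR codes exist only if $h\leq2p-2$. If $r+1$ is a power of $p$, or $p\leq3$, this condition is also sufficient, and one can take $q=O(n^h)$.
\end{enumerate}
\end{corollary}
\begin{IEEEproof}
Part 1) follows from Corollary~\ref{cor:prime}, and from Theorem~\ref{th:two} with Lemma~\ref{lem:good}. In part 2), necessity is Theorem~\ref{th:nonexist} with $d=p$ and $v=p-1$. Sufficiency again follows from Theorem~\ref{th:two} and Lemma~\ref{lem:good}.
\end{IEEEproof}

\section{Conclusion}\label{sec:conc}

We constructed cyclic MR codes with any number of global parities, including families with asymptotically optimal field size for $r=2$ and order-optimal field size for $r=3$. We also showed that cyclicity restricts the parameters over every field. For local rate at least $1/2$ and $h\geq\max\{r,3\}$, we determined this restriction exactly for long codes.

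Three questions remain. First, our optimality proofs need $\delta=\Theta(\sqrt n)$. For constant $\delta$ and $h\geq r$, the codes of Corollary~\ref{cor:prime} match~\eqref{eq:best}, but we have not proved a matching lower bound. Second, we do not know whether~\eqref{eq:D} is sufficient when $4\leq r<a/2$ and $a$ is not a prime power. Third, for some admissible pairs, such as $r=\delta=3$, we only obtain field size $O(n^h)$. It would be interesting to know whether the exponent must grow with $h$ for these pairs, since without cyclicity it need not.

\appendix[Proof of Theorem~\ref{th:exact}]

Here $a=Q+1$ and $m=Q-1$ are coprime. Suppose that a cyclic MR code $\cC$ exists with $q<Q^2=ma+1$. We restrict $q$ first modulo $a$ and then modulo $m$.

The columns of a generator matrix of $\cL_0$ are $a\geq3$ distinct points of the projective line. The shift $\sigma^m$ induces an element of $\mathrm{PGL}_2(q)$ that permutes them cyclically, and so has order $a$. The order of an element of $\mathrm{PGL}_2(q)$ divides $q-1$ or $q+1$, or equals the characteristic $p$. If $a=p$, then $q<a^2$ forces $q=a$, contrary to Lemma~\ref{lem:field}. Hence
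\[
q=(m-j)a\pm1
\]
for some $j\geq0$, and Lemma~\ref{lem:field} gives $j\leq\lceil h/2\rceil-1$. Since $a\equiv2\pmod m$, we have $q\equiv c\pmod m$, where $c=-2j\pm1$ and $1\leq|c|\leq h$.

Both $\cD$ and $\cC$ are cyclic, so $\sigma^a$ induces a map $B$ on the $h$-dimensional space $\cD/\cC$, with $B^m=1$. We claim that $B$ has order exactly $m$. Let $y$ span a one-dimensional flat of $\cL_0$, and let $0<i<m$. Since $m\nmid ai$, the word $\sigma^{ai}y$ spans a flat of another local code. By Lemma~\ref{lem:flats} and $h\geq2$, the two words are independent modulo $\cC$. Thus $B^i\neq1$.

Each eigenvalue of $B$ has degree at most $h$ over $\F_q$, so $B^{q^{h!}-1}$ is unipotent. Its order $\rho$ is a power of $p$ that divides $m$ and is less than $ph$. If $\rho>1$, then $p$ divides both $m$ and $q$, so $p\mid c$ and $p\leq h$. In every case $\rho\leq h^2$. Now $m$ divides $\rho(q^{h!}-1)$, and hence it divides $\rho(c^{h!}-1)$. Since $m>h^{h!+2}$, this forces $c=\pm1$.

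The only values $q<Q^2$ that remain are $Q^2-2$ and $Q^2-Q-1$. The first is greater than $2$ and congruent to $2$ modulo $4$. The second is greater than $5$ and divisible by $5$, because $Q\equiv3\pmod5$. It is not divisible by $25$, because $4(Q^2-Q-1)=(2Q-1)^2-5$. Neither number is a prime power, which is a contradiction.\hfill$\blacksquare$

\end{document}
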